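\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Tight bounds on non-overlapping codes\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A set of $q$-ary arrays is a non-overlapping code if no codeword can be slid partly over another, or over itself, so that the two agree where they meet. For words of length $N$ the largest such code has order $q^N/N$, by work going back to Gilbert and Levenshtein. For matrices, the known constructions and the known upper bound are an exponential factor apart. We prove that the largest non-overlapping code of $d$-dimensional arrays with $N$ cells has cardinality
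\[
\Theta\left(\frac{q^N}{N^{2^{d-1}}}\right),
\]
provided that no side is very short. The implied constants depend on $d$ alone, and not on the alphabet or the side lengths. The upper bound comes from an inequality for pairs of sets of arrays. If no suffix of an array in one set is a prefix of an array in the other, then the product of their densities is at most $(1/e+o(1))/N$, and the constant $1/e$ is best possible in every dimension. The one-dimensional case of this inequality is due to Zakharov (2026).
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $F$ be a set of $q$ symbols, with $q\geq 2$. Fix a dimension $d\geq 1$ and a vector $\bn=(n_1,\ldots,n_d)$ of positive integers. Write $[\bn]$ for the box $\{1,\ldots,n_1\}\times\cdots\times\{1,\ldots,n_d\}$. We call its elements \emph{cells}, and we write $N=n_1\cdots n_d$ for their number. An \emph{array} of shape $\bn$ is a function $u:[\bn]\rightarrow F$. A \emph{shift} is a non-zero integer vector $\bs$ with $|s_i|<n_i$ for all $i$. Two arrays $u$ and $v$ \emph{overlap} if there is a shift $\bs$ such that
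\begin{equation}
\label{eqn:overlap}
v(x)=u(x+\bs)\quad\text{whenever $x$ and $x+\bs$ both lie in $[\bn]$.}
\end{equation}
For instance, of the two binary matrices
\[
\begin{pmatrix}0&0&\underline{0}&\underline{1}\\\underline{0}&\underline{1}&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&0&1&1\\0&1&0&1\end{pmatrix},
\]
the first overlaps itself (in the underlined entries) and the second does not.

A set $X$ of arrays of shape $\bn$ is a \emph{non-overlapping code} if no two of its members, equal or not, overlap. We write $C(\bn,q)$ for the largest cardinality of such a code. These codes solve a synchronisation problem. If codewords are written side by side in a larger array, in any arrangement, then a window that meets one of them contains a codeword only when it is exactly aligned with it.

The case $d=1$ goes back to Gilbert~\cite{Gilbert60} and Levenshtein~\cite{Levenshtein64}, and is now well understood. Levenshtein~\cite{Levenshtein70} proved that
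\begin{equation}
\label{eqn:Levenshtein}
C(n,q)\leq\left(1-\frac1n\right)^{n-1}\frac{q^n}{n}.
\end{equation}
Blackburn~\cite{Blackburn15} showed that this bound is attained when $n$ divides $q$, and that it is always within an absolute constant factor of the truth. Very recently, Blackburn~\cite{Blackburn26} found the best possible leading constant, $(q-1)/(qe)$, for fixed $q$ and large $n$, and Chee~\cite{Chee26} identified a largest code for fixed $n$ and large $q$.

Much less is known when $d\geq 2$. Non-overlapping sets of matrices (or pictures) have been studied by Anselmo, Giammarresi and Madonia~\cite{AGM17,AGM19} and by Barcucci, Bernini, Bilotta and Pinzani~\cite{BBBP17,BBBP18}. As far as we are aware, the published constructions all prescribe a positive proportion of the entries along some side of the matrix, and so contain an exponentially small fraction of all matrices. In the other direction, the packing argument for the bound of Chee, Kiah, Purkayastha and Wang~\cite{CheeKiah13} (see~\cite[Theorem~1]{Blackburn15}) works in any dimension. A torus with sides $2n_i-1$ can contain at most one codeword, and so
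\begin{equation}
\label{eqn:packing}
C(\bn,q)\leq \frac{q^N}{(2n_1-1)\cdots(2n_d-1)}.
\end{equation}
We know of no stronger upper bound in the literature.

What is the true order of $C(\bn,q)$? The packing bound has the right order when $d=1$, so the natural guess is $q^N/N$. We show that this guess is wrong in every higher dimension, and we find the correct answer. Throughout the paper we write
\[
M=2^{d-1}\quad\text{and}\quad n=\min_i n_i.
\]
So $M$ is the number of pairs of opposite corners of the box. Constants implied by $O(\cdot)$ depend only on $d$.

\begin{theorem}
\label{thm:main}
For every $d\geq 1$ there is a constant $c_d>0$ such that
\begin{equation}
\label{eqn:main}
c_d\,\frac{q^N}{N^{M}}\leq C(\bn,q)\leq 6^{dM}\,\frac{q^N}{N^{M}}
\end{equation}
for all $q\geq 2$ and all $\bn$ with $n\geq 30d$. Moreover
\begin{equation}
\label{eqn:constants}
C(\bn,q)\leq\left(\frac{2^d}{e}+O\left(\frac{\log n}{n}\right)\right)^{M}\frac{q^N}{N^M},
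\end{equation}
and $C(\bn,q)\geq e^{-M}q^N/N^M$ when $N$ divides $q$.
\end{theorem}

For example, the largest non-overlapping code of $n\times n$ matrices has order $q^{n^2}/n^4$, and for $n\times n\times n$ arrays the order is $q^{n^3}/n^{12}$. In general, the least possible redundancy is $2^{d-1}\log_q N+O(1)$ symbols. The upper bound in~\eqref{eqn:main} holds as soon as $n\geq 2$, but the lower bound needs some restriction, as every binary $2\times 2$ matrix overlaps itself. We do not determine the leading constant. For matrices over large alphabets, Theorem~\ref{thm:main} places it between $e^{-2}$ and $16e^{-2}$.

The upper bound rests on a second theorem, where we do find the leading constant. For $\bk$ with $1\leq k_i\leq n_i$ for all $i$, the \emph{$\bk$-prefix} of an array $u$ is its restriction to $[\bk]$. The \emph{$\bk$-suffix} of $u$ is the array of shape $\bk$ given by $x\mapsto u(x+\bn-\bk)$. The \emph{density} of a set $A$ of arrays of shape $\bn$ is $\mu(A)=|A|/q^N$.

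\begin{definition}
Let $A$ and $B$ be sets of arrays of shape $\bn$. The pair $(A,B)$ is \emph{separated} if there is no $\bk$ (including $\bk=\bn$) for which the $\bk$-suffix of an array in $A$ is the $\bk$-prefix of an array in $B$. We write $\phi(\bn)$ for the supremum of $\mu(A)\mu(B)$ over all separated pairs of shape $\bn$, over all finite alphabets.
\end{definition}

\begin{theorem}
\label{thm:pairs}
For every $\bn$ we have $\phi(\bn)\leq 2^{d-1}/(eN)$. Moreover, as $n\rightarrow\infty$,
\[
\phi(\bn)=\left(\frac1e+O\left(\frac{\log n}{n}\right)\right)\frac1N.
\]
\end{theorem}

When $d=1$ this is a theorem of Zakharov~\cite{Zakharov26}, which we use as the base of an induction. It is the only result from the literature that our proofs require.

The argument has three parts. First, the $2^d$ corners of a code form $M$ separated pairs, and these occupy disjoint sets of cells, so their costs multiply. Secondly, we bound a separated pair by replacing each of its two sets with a union of translates, which lowers the dimension. The translates of one set may be heavily clustered, and the main point is that this cannot happen for both sets. Here we use a simple relative of the decomposition of Fimmel, Michel, Pirot, Sereni and Str\"ungmann~\cite{FimmelMichel19}, on which~\cite{StanovnikMoskon24} and~\cite{Blackburn26} are built. Thirdly, we construct codes that carry a rare marker at one corner from each opposite pair.

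These parts are treated in turn. Section~\ref{sec:corners} reduces the upper bound for codes to a bound on $\phi$, and gathers the facts we need about words. Section~\ref{sec:pairs} proves Theorem~\ref{thm:pairs}. Section~\ref{sec:construction} contains the constructions and completes the proof of Theorem~\ref{thm:main}.

\section{Cutting a code into corners}
\label{sec:corners}

We begin with an example of a separated pair, which will turn out to be asymptotically optimal.

\begin{example}
\label{ex:rare}
Let $F=\{0,1,\ldots,N\}$. Let $A$ consist of the arrays with no entry equal to $0$, and let $B$ consist of the arrays with $0$ in the cell $(1,\ldots,1)$. Every prefix of an array in $B$ contains a $0$, so $(A,B)$ is separated. Hence
\[
\phi(\bn)\geq\frac{1}{N+1}\left(\frac{N}{N+1}\right)^N\geq\frac{1}{e(N+1)}.
\]
\end{example}

Suppose that $n\geq 2$. A \emph{corner} is a cell $c$ with $c_i\in\{1,n_i\}$ for all $i$. The \emph{opposite} corner $\overline{c}$ is the corner that differs from $c$ in every coordinate. The box of shape $\bk$ at $c$ is
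\[
Q(c,\bk)=\{x\in[\bn]:|x_i-c_i|<k_i\text{ for all }i\}.
\]

\begin{theorem}
\label{thm:corners}
Let $n\geq 2$, and put $k_i=\lfloor n_i/2\rfloor$. Every non-overlapping code $X$ of shape $\bn$ satisfies $\mu(X)\leq\phi(\bk)^M$.
\end{theorem}
\begin{proof}
For each corner $c$, let $X_c$ be the set of restrictions of codewords to $Q(c,\bk)$, regarded as arrays of shape $\bk$. The $2^d$ boxes $Q(c,\bk)$ are pairwise disjoint, so
\[
\mu(X)\leq\prod_c\mu(X_c).
\]
It is therefore enough to show that $\mu(X_{\overline{c}})\mu(X_c)\leq\phi(\bk)$ for each $c$.

Reversing a coordinate of every codeword gives another non-overlapping code, so we may assume that $c=(1,\ldots,1)$. Then $X_c$ is the set of $\bk$-prefixes of codewords, and $X_{\overline{c}}$ is the set of $\bk$-suffixes. If $(X_{\overline{c}},X_c)$ were not separated, the $\mathbf{j}$-suffix of a codeword $u$ would equal the $\mathbf{j}$-prefix of a codeword $v$, for some $\mathbf{j}$ with $j_i\leq k_i$ for all $i$. Then~\eqref{eqn:overlap} would hold for the shift $\bs=\bn-\mathbf{j}$, which is impossible.
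\end{proof}

This proof uses only those overlaps whose sides are at most $k_i$. Suppose that we fix any $\bk$ with $2k_i\leq n_i$, and forbid only these overlaps. The same proof gives the bound $\phi(\bk)^M$, and now nothing is lost: we may place a separated pair at each pair of opposite corners, and leave the other cells free. So Theorem~\ref{thm:pairs} gives the exact asymptotics, over large alphabets, of this restricted problem. For words, the restricted problem and its reduction to a pair of sets are due to Blackburn, Esfahani, Kreher and Stinson~\cite{BEKS24}.

We need two facts about separated pairs of words. The first is Zakharov's inequality.

\begin{theorem}[Zakharov~{\cite[Theorem~1.1]{Zakharov26}}]
\label{thm:Zakharov}
For every positive integer $b$,
\[
\phi(b)\leq\frac1b\left(\frac{b}{b+1}\right)^{b+1}\leq\frac{1}{eb}.
\]
\end{theorem}

The second is a factorisation of arbitrary words. It is a weak form of the decomposition in~\cite{FimmelMichel19}; compare the bisections of free monoids in~\cite[Chapter~8]{BPR}.

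\begin{lemma}
\label{lem:factor}
Let $(A,B)$ be a separated pair of sets of words. Let $\Gamma$ be the set of words that have no non-empty suffix which is a prefix of a word in $B$. Let $\Delta$ be the set of words that have no non-empty prefix which is a suffix of a word in $A$. Write $\gamma_j$ and $\delta_j$ for the proportions of words of length $j$ that lie in $\Gamma$ and $\Delta$ respectively. Then, for all $t\geq 1$,
\[
\Bigl(\sum_{j=0}^{t-1}\gamma_j\Bigr)\Bigl(\sum_{j=0}^{t-1}\delta_j\Bigr)\geq t.
\]
\end{lemma}
\begin{proof}
We claim that every word $w$ can be written as $xy$ with $x\in\Gamma$ and $y\in\Delta$. The empty word lies in $\Gamma$, so we may take $x$ to be the longest prefix of $w$ in $\Gamma$. Suppose that $y\notin\Delta$, so some non-empty prefix $z$ of $y$ is a suffix of a word in $A$.

Consider a non-empty suffix of $xz$. If it is a suffix of $z$, then it is a suffix of a word in $A$, and so is not a prefix of a word in $B$. Otherwise it has the form $x'z$, where $x'$ is a non-empty suffix of $x$. Since $x'$ is not a prefix of a word in $B$, neither is $x'z$. Thus $xz\in\Gamma$, contrary to the choice of $x$, and the claim follows.

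The claim shows that $\sum_{j=0}^{\ell}\gamma_j\delta_{\ell-j}\geq 1$ for all $\ell\geq 0$. Summing over $0\leq \ell\leq t-1$ proves the lemma.
\end{proof}

\section{A sharp bound for separated pairs}
\label{sec:pairs}

In this section we prove Theorem~\ref{thm:pairs}. Subsection~\ref{sub:intro} explains the idea in two dimensions. Subsection~\ref{sub:setting_up} shows how to remove one dimension by passing to unions of translates. Subsection~\ref{sub:unions} gives two lower bounds for these unions, and Subsection~\ref{sub:proof_pairs} combines them.

\subsection{Introduction}
\label{sub:intro}

Let $(A,B)$ be a separated pair of sets of $a\times b$ matrices. The last rows of the matrices in $A$ and the first rows of the matrices in $B$ form a separated pair of sets of words, and the same is true for columns. A row and a column have just one cell in common. Two applications of Theorem~\ref{thm:Zakharov} therefore give
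\[
\mu(A)\mu(B)\leq \frac{q^2}{e^2ab}.
\]
This already has the right order when $q$ is fixed. But it deteriorates as $q$ grows, since a single rare symbol in the common cell can deal with the row and the column at once. To obtain a bound that is independent of $q$, we must use overlaps of all shapes.

Suppose we regard each row as one symbol. Then Theorem~\ref{thm:Zakharov} gives $\mu(A)\mu(B)\leq 1/(ea)$, and it continues to apply if we replace $B$ by the union of $b$ suitable horizontal translates. If these translates are almost disjoint, we gain the missing factor $b$. They need not be almost disjoint, as occurrences of $B$ may come in clusters. But a cluster requires that short prefixes of $B$ are common. This forces short suffixes of $A$ to be rare, and then we can gain by translating $A$ instead.

\subsection{Unions of translates}
\label{sub:setting_up}

Let $d\geq 2$, and write $\bn=(\ba,b)$, where $\ba=(n_1,\ldots,n_{d-1})$ and $b=n_d$. An array of shape $(\ba,\ell)$ can be viewed in two ways. It is a word of length $\ell$ whose symbols are arrays of shape $\ba$. It is also an array of shape $\ba$ whose symbols are words of length $\ell$. Densities are the same from both points of view. For the rest of this section, `word' refers to the first of them.

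Fix a separated pair $(A,B)$ of shape $\bn$, with densities $\alpha>0$ and $\beta>0$. It is also separated as a pair of sets of words of length $b$. For $1\leq t\leq b$, define two sets of words of length $2b-1$ as follows.
\begin{itemize}
\item $A^{(t)}$ consists of the words in which a word from $A$ occurs, ending at one of the positions $b,b+1,\ldots,b+t-1$.
\item $B^{(t)}$ consists of the words in which a word from $B$ occurs, starting at one of the positions $b-t+1,\ldots,b-1,b$.
\end{itemize}
In particular, $\mu(A^{(1)})=\alpha$ and $\mu(B^{(1)})=\beta$. Reversing all coordinates exchanges the roles of $A$ and $B$, and also those of $A^{(t)}$ and $B^{(t)}$.

\begin{lemma}
\label{lem:translates}
If $r$ and $t$ are positive integers with $r+t\leq b+1$, then
\[
\mu(A^{(r)})\mu(B^{(t)})\leq\phi(\ba).
\]
\end{lemma}
\begin{proof}
We show that $(A^{(r)},B^{(t)})$ is separated, when viewed as a pair of sets of arrays of shape $\ba$ over the alphabet $F^{2b-1}$. Suppose that the $\bk$-suffix of $u^*\in A^{(r)}$ equals the $\bk$-prefix of $v^*\in B^{(t)}$. Let $u\in A$ occur in $u^*$ ending at position $p'$, and let $v\in B$ occur in $v^*$ starting at position $p$, where
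\[
b-t+1\leq p\leq b\leq p'\leq b+r-1.
\]
Put $j=p'-p+1$. Then $1\leq j\leq r+t-1\leq b$. Restricting the last coordinate to the positions $p,\ldots,p'$, we find that the $(\bk,j)$-suffix of $u$ equals the $(\bk,j)$-prefix of $v$. This contradicts the fact that $(A,B)$ is separated.
\end{proof}

\subsection{Two lower bounds for the unions}
\label{sub:unions}

The first bound is a trade-off between the two unions, which holds for every separated pair.

\begin{lemma}
\label{lem:first}
For $1\leq t\leq b$ we have $\mu(A^{(t)})\mu(B^{(t)})\geq t\alpha\beta$.
\end{lemma}
\begin{proof}
Define $\Gamma$, $\gamma_j$ and $\delta_j$ as in Lemma~\ref{lem:factor}. Choose a word of length $2b-1$ uniformly at random. For $0\leq j<t$, let $E_j$ be the event that the $j$ symbols in positions $b-t+1,\ldots,b-t+j$ form a word in $\Gamma$, and that a word from $B$ starts at position $b-t+j+1$. These two conditions involve disjoint sets of positions, so $E_j$ has probability $\gamma_j\beta$.

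The events $E_j$ are pairwise disjoint. Indeed, if $E_j$ and $E_{j'}$ both hold with $j<j'$, then the first $j'-j$ symbols of the word from $B$ given by $E_j$ are a suffix of the word in $\Gamma$ given by $E_{j'}$, which is impossible. Each $E_j$ implies that the random word lies in $B^{(t)}$. Hence
\[
\mu(B^{(t)})\geq\beta\sum_{j=0}^{t-1}\gamma_j,\quad\text{and by symmetry}\quad
\mu(A^{(t)})\geq\alpha\sum_{j=0}^{t-1}\delta_j.
\]
Now apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{corollary}
\label{cor:crude}
For all $\ba$ and $b$ we have $\phi(\ba,b)\leq\phi(\ba)/\lceil b/2\rceil$.
\end{corollary}
\begin{proof}
Take $r=t=\lceil b/2\rceil$ in Lemmas~\ref{lem:translates} and~\ref{lem:first}.
\end{proof}

This is within a factor $2$ of what we want. To remove that factor, we measure the clustering directly. For $1\leq j\leq b$, let $\alpha_j$ be the density of the set of $(\ba,j)$-suffixes of arrays in $A$, and let $\beta_j$ be the density of the set of $(\ba,j)$-prefixes of arrays in $B$. Both sequences are non-increasing in $j$. Put
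\[
S_A=\sum_{j=1}^{b-1}\alpha_j\quad\text{and}\quad S_B=\sum_{j=1}^{b-1}\beta_j.
\]

\begin{lemma}
\label{lem:second}
For $1\leq t\leq b$ we have
\[
\mu(A^{(t)})\geq\frac{t\alpha}{1+2S_A}\quad\text{and}\quad
\mu(B^{(t)})\geq\frac{t\beta}{1+2S_B}.
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the second inequality. In a uniformly random word of length $2b-1$, let $Z$ be the number of positions among $b-t+1,\ldots,b$ at which a word from $B$ starts. Then $\mathbb{E}Z=t\beta$.

Suppose that words from $B$ start at positions $p$ and $p+j$, where $1\leq j<t$. Then the symbols in positions $p,\ldots,p+j-1$ form a prefix of a word in $B$. This has probability $\beta_j$, and is independent of the occurrence at $p+j$. So the two occurrences have joint probability at most $\beta_j\beta$, and
\[
\mathbb{E}Z^2\leq t\beta(1+2S_B).
\]
By the Cauchy--Schwarz inequality, $\mu(B^{(t)})=\Pr(Z>0)\geq(\mathbb{E}Z)^2/\mathbb{E}Z^2$, and the lemma follows.
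\end{proof}

\subsection{The proof of Theorem~\ref{thm:pairs}}
\label{sub:proof_pairs}

Theorem~\ref{thm:Zakharov} and $d-1$ applications of Corollary~\ref{cor:crude} give $\phi(\bn)\leq 2^{d-1}/(eN)$, which is the first assertion of the theorem. For the second, we feed Corollary~\ref{cor:crude} back into the argument, to show that $S_A$ and $S_B$ cannot both be large.

\begin{lemma}
\label{lem:sharp}
If $n_1\geq b$, then
\[
\phi(\ba,b)\leq\left(1+\frac{64(1+\ln b)}{b}\right)\frac{\phi(\ba)}{b}.
\]
\end{lemma}
\begin{proof}
Put $H=2(1+\ln b)$. We must show that
\begin{equation}
\label{eqn:goal}
b\alpha\beta\leq(1+32H/b)\,\phi(\ba).
\end{equation}

The $(\ba,j)$-suffixes of $A$ and the $(\ba,j)$-prefixes of $B$ form a separated pair of shape $(\ba,j)$. So $\alpha_j\beta_j\leq 2\phi(\ba)/j$, by Corollary~\ref{cor:crude}. By monotonicity, the same bound holds for $\alpha_i\beta_{i'}$ whenever $\min(i,i')=j$. At most $2b$ terms of the product $S_AS_B$ have this property, so
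\[
S_AS_B\leq 4b\,\phi(\ba)\sum_{j=1}^{b-1}\frac1j\leq 4b\,\phi(\ba)(1+\ln b).
\]
Corollary~\ref{cor:crude} and Theorem~\ref{thm:Zakharov} show that $\phi(\ba)\leq\phi(n_1)\leq 1/(eb)$. Hence
\begin{equation}
\label{eqn:product}
S_AS_B\leq H.
\end{equation}

Suppose first that $S_A\geq b/16$. Then $S_B\leq 16H/b$ by~\eqref{eqn:product}. We apply Lemma~\ref{lem:translates} with $r=1$ and $t=b$, and bound $\mu(B^{(b)})$ by Lemma~\ref{lem:second}. This gives
\[
b\alpha\beta\leq(1+2S_B)\,\phi(\ba),
\]
and~\eqref{eqn:goal} follows. The case $S_B\geq b/16$ is symmetrical.

Now suppose that $S_A$ and $S_B$ are both less than $b/16$. By~\eqref{eqn:product},
\[
(1+2S_A)(1+2S_B)\leq 1+b/4+4H.
\]
Lemmas~\ref{lem:translates} and~\ref{lem:second}, with $r=t=\lceil b/2\rceil$, give
\[
\frac{b^2}{4}\,\alpha\beta\leq(1+b/4+4H)\,\phi(\ba).
\]
Thus $b\alpha\beta\leq(1+(4+16H)/b)\,\phi(\ba)$. Since $H\geq 2$, we again obtain~\eqref{eqn:goal}.
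\end{proof}

Permuting the coordinates does not change $\phi(\bn)$, so we may assume that $n_1$ is the longest side. The function $(1+\ln x)/x$ is decreasing for $x\geq 1$. So Theorem~\ref{thm:Zakharov} and $d-1$ applications of Lemma~\ref{lem:sharp} give
\[
\phi(\bn)\leq\left(1+\frac{64(1+\ln n)}{n}\right)^{d-1}\frac{1}{eN}.
\]
Example~\ref{ex:rare} provides the matching lower bound, and Theorem~\ref{thm:pairs} is proved.

\section{Constructions of large codes}
\label{sec:construction}

We now show that one marker for each pair of opposite corners is enough. Subsection~\ref{sub:large} deals with large alphabets, where a marker can be a single symbol. Subsection~\ref{sub:all} gives a construction for every alphabet. Subsection~\ref{sub:proof_main} deduces Theorem~\ref{thm:main}.

\subsection{Large alphabets}
\label{sub:large}

Assume that $n\geq 2$. Call a corner $c$ \emph{marked} if $c_1=1$. There are $M$ marked corners, and their opposites are the $M$ unmarked corners.

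If~\eqref{eqn:overlap} holds, then it also holds with $u$ and $v$ exchanged and $\bs$ replaced by $-\bs$. So we need only consider shifts with $s_1\geq 0$. Given such a shift, define its \emph{corner} $c$ and its \emph{size} $\bk$ by
\[
c_i=\begin{cases}1&\text{if }s_i\geq 0,\\ n_i&\text{if }s_i<0,\end{cases}
\qquad\text{and}\qquad k_i=n_i-|s_i|.
\]
The corner $c$ is marked, and the pair $(c,\bk)$ determines $\bs$. The cells $x$ that appear in~\eqref{eqn:overlap} are exactly those of $Q(c,\bk)$, and $Q(c,\bk)+\bs=Q(\overline{c},\bk)$.

The next construction generalises the codes of~\cite{Blackburn15} that attain the bound~\eqref{eqn:Levenshtein}.

\begin{lemma}
\label{lem:large}
If $n\geq 2$ and $N$ divides $q$, then $C(\bn,q)\geq e^{-M}q^N/N^M$.
\end{lemma}
\begin{proof}
Choose pairwise disjoint sets $I_c\subseteq F$ of size $q/N$, one for each marked corner $c$, and let $J$ be the set of remaining symbols. Let $X$ consist of the arrays that have a symbol from $I_c$ at each marked corner $c$, and symbols from $J$ everywhere else. Let $u,v\in X$, and let $\bs$ be a shift with $s_1\geq 0$ and corner $c$. Then $v(c)\in I_c$. But $u(c+\bs)\notin I_c$, since $c+\bs\neq c$. So $X$ is non-overlapping. Finally,
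\[
\mu(X)=N^{-M}(1-M/N)^{N-M}\geq N^{-M}e^{-M},
\]
since $(1-x)\ln(1-x)\geq -x$ for $0\leq x<1$.
\end{proof}

\subsection{Arbitrary alphabets}
\label{sub:all}

When $q$ is small, a marker must occupy many cells, and an overlap that is thin in some directions sees only part of it. We therefore spread the marker along the $d$ edges that leave its corner. The part on the edge in direction $i$ will have probability of order $1/n_i$. As in Gilbert's construction~\cite{Gilbert60}, all codewords will carry the same markers, and will avoid them elsewhere. We choose the markers by averaging.

Assume that $n\geq 30d$. Put $K=3d+3$ and $R=2^K$. For each $i$, let $L_i$ be the least integer with $q^{L_i}\geq Rn_i$, and let $m_i=\lceil Rn_i/q^{L_i-1}\rceil$. Then $L_i\geq 1$ and $m_i\leq q$, and
\begin{equation}
\label{eqn:arm}
Rn_i\leq q^{L_i-1}m_i\leq 2Rn_i.
\end{equation}
Fix a function $f_i:F\rightarrow\{1,\ldots,m_i\}$ that takes each value at most $\lceil q/m_i\rceil\leq 2q/m_i$ times.

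At a marked corner $c$, the \emph{$i$th arm} consists of the $L_i$ cells that differ from $c$ only in coordinate $i$, and lie at distances $1,2,\ldots,L_i$ from $c$. Since $n_i\geq 30d$, we have
\[
L_i\leq K+1+\log_2 n_i<\lfloor n_i/2\rfloor\quad\text{and}\quad K<\lfloor n_i/2\rfloor.
\]
So the arms, the marked corners, and the cubes $Q(\overline{c},(K,\ldots,K))$ at the unmarked corners are pairwise disjoint.

For each cell $x$ in an $i$th arm we define a function $\pi_x$ on $F$. We take $\pi_x=f_i$ if $x$ is the last cell of the arm (at distance $L_i$ from its corner), and we take $\pi_x$ to be the identity otherwise. The \emph{signature} of an array $u$ is the list of the values $\pi_x(u(x))$, as $x$ runs over the cells of all arms. By~\eqref{eqn:arm}, the number of signatures is at most
\begin{equation}
\label{eqn:signatures}
\left((2R)^dN\right)^M.
\end{equation}

The arms cannot deal with very small overlaps, so we treat those separately. Partition $F$ into sets $I$ and $J$, each of size at least $q/3$. Let $G$ be the set of arrays $u$ such that, for every marked corner $c$, we have $u(c)\in I$ and $u(x)\in J$ for all $x\in Q(\overline{c},(K,\ldots,K))$. Then
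\begin{equation}
\label{eqn:G}
\mu(G)\geq 3^{-M(1+K^d)}.
\end{equation}

\begin{definition}
Let $\bs$ be a shift with $s_1\geq 0$, corner $c$ and size $\bk$, such that $k_i>K$ for some $i$. An array $u$ is \emph{confused} by $\bs$ if
\begin{equation}
\label{eqn:confused}
\pi_x(u(x))=\pi_x(u(x+\bs))
\end{equation}
for every cell $x\in Q(c,\bk)$ that lies in an arm at $c$. An array in $G$ is \emph{good} if it is confused by no such shift.
\end{definition}

\begin{lemma}
\label{lem:code}
The good arrays with a given signature form a non-overlapping code.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are good, have the same signature, and satisfy~\eqref{eqn:overlap} for a shift $\bs$ with $s_1\geq 0$, corner $c$ and size $\bk$.

If $k_i\leq K$ for all $i$, then $c+\bs\in Q(\overline{c},(K,\ldots,K))$. So $u(c+\bs)\in J$, whereas $v(c)\in I$. This contradicts~\eqref{eqn:overlap}.

Otherwise, every cell $x\in Q(c,\bk)$ in an arm at $c$ satisfies
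\[
\pi_x(u(x))=\pi_x(v(x))=\pi_x(u(x+\bs)).
\]
So $u$ is confused by $\bs$, which is again a contradiction.
\end{proof}

\begin{lemma}
\label{lem:good}
At least half of the arrays in $G$ are good.
\end{lemma}
\begin{proof}
Choose $u\in G$ uniformly at random. The entries of $u$ are independent, and those in the arms are uniformly distributed on $F$.

Fix a shift $\bs$ as in the definition, with corner $c$ and size $\bk$. Reveal the entries $u(x)$ in decreasing order of the scalar product $x\cdot\bs$, breaking ties arbitrarily. As $\bs\neq 0$, the entry $u(x+\bs)$ is revealed before $u(x)$. So, given all earlier entries, the equation~\eqref{eqn:confused} holds with probability at most $2/m_i$ when $x$ is the last cell of the $i$th arm, and with probability $1/q$ when $x$ is any other cell of an arm.

If $k_i\leq L_i$, then $Q(c,\bk)$ contains $k_i-1$ cells of the $i$th arm, and does not contain the last one. These cells contribute a factor $q^{1-k_i}\leq 2^{1-k_i}$. If $k_i>L_i$, then $Q(c,\bk)$ contains the whole arm, which contributes a factor of at most $2/(m_iq^{L_i-1})\leq 2/(Rn_i)$ by~\eqref{eqn:arm}. Hence $u$ is confused by $\bs$ with probability at most $\prod_{i=1}^d w_i(k_i)$, where
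\[
w_i(k)=2^{1-k}+\frac{2}{Rn_i}.
\]
We have
\[
\sum_{k=1}^{n_i}w_i(k)\leq 2+\frac2R\leq 3
\quad\text{and}\quad
\sum_{k=K+1}^{n_i}w_i(k)\leq 2^{1-K}+\frac2R=\frac4R.
\]
We now sum over the $M$ marked corners, the $d$ choices for a coordinate $i$ with $k_i>K$, and the sizes $\bk$. The probability that $u$ is not good is at most
\[
M\cdot d\cdot 3^{d-1}\cdot\frac4R=\frac{d}{12}\left(\frac34\right)^d<\frac12.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
\label{sub:proof_main}

By Lemma~\ref{lem:good} and the bounds~\eqref{eqn:signatures} and~\eqref{eqn:G}, some signature is shared by at least $c_dq^N/N^M$ good arrays, where
\[
c_d=\tfrac12\,3^{-M(1+K^d)}(2R)^{-dM}.
\]
These arrays form a non-overlapping code, by Lemma~\ref{lem:code}. This proves the lower bound in~\eqref{eqn:main}. The lower bound when $N$ divides $q$ is Lemma~\ref{lem:large}.

For the upper bounds, put $k_i=\lfloor n_i/2\rfloor$. Theorem~\ref{thm:corners} shows that $C(\bn,q)\leq\phi(\bk)^Mq^N$. Since $k_i\geq n_i/3$, the first assertion of Theorem~\ref{thm:pairs} gives
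\[
\phi(\bk)\leq\frac{2^{d-1}3^d}{eN}\leq\frac{6^d}{N},
\]
and so the upper bound in~\eqref{eqn:main} holds. Since $k_1\cdots k_d\geq 2^{-d}(1-1/n)^dN$, the second assertion of Theorem~\ref{thm:pairs} gives~\eqref{eqn:constants}. This completes the proof of Theorem~\ref{thm:main}.

We end with a question. When $N$ divides $q$ and the sides are long, our two bounds differ by a factor of about $2^{dM}$, all of which comes from halving the sides in Theorem~\ref{thm:corners}. For $d=1$, Levenshtein's bound~\eqref{eqn:Levenshtein} shows that the construction is the correct end of this range. Are the codes of Lemma~\ref{lem:large} asymptotically optimal in every dimension?

\end{document}
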